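\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\Delta}
\title{A lattice proof that limiting shapes of Abelian sandpiles have flat sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Kalinin recently showed that every Hausdorff subsequential limit of the
single-source Abelian sandpile on $\Z^2$, over a constant background
$h\le2$, coincides with a half-plane near its four outermost points on
the axes. We give a short proof based on least action and the convexity
of two sequences. It needs no scaling limit of the odometer and no
potential theory. It also shows that the flat sides are already present
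in each finite pile, and bounds their length explicitly from below.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $h\le2$ be an integer, possibly negative. Give the origin of $\Z^2$
height $h+n$ and every other site height $h$. When a site of height four
or more \emph{topples}, its height drops by four and the height of each
neighbor rises by one. After finitely many topplings no height exceeds
three. The number $u_n(z)$ of topplings at $z$, called the
\emph{odometer}, does not depend on the order chosen \cite{Dhar,FLP}.
We are interested in the boundary of the toppled set
$S_n=\{z:u_n(z)>0\}$, whose diameter is of order $\sqrt n$
\cite{LP,FLP}.

For $h=2$ this set is a square, by a theorem of Fey-den Boer and Redig
\cite[Theorem~4.1]{FeyRedig}. Much less is known for lower backgrounds.
For $h=0$, Pegden and Smart \cite{PS} showed that the odometer has a
scaling limit, and Aleksanyan and Shahgholian \cite{AS} showed that the
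set where this limit is positive has Lipschitz boundary. The possibility
of a round limiting shape was recently excluded by Kalinin
\cite[Theorem~1]{Kalinin}, who proved the following.

\begin{theorem}[Kalinin]\label{thm:main}
Let $h\le2$ be an integer. Suppose that $n^{-1/2}S_n$ converges along a
subsequence to a compact set $K$ in Hausdorff distance, and put
$R=\max\{x_1:x\in K\}$. Then $R$ is positive, and for some $\rho>0$
\[
 K\cap B_\rho((R,0))=\{x\in B_\rho((R,0)):x_1\le R\}.
\]
The same is true, after rotation, at $(-R,0)$ and $(0,\pm R)$. Hence
each of the four points lies inside a straight segment of $\partial K$,
and $K$ is not a disk.
\end{theorem}

The proof in \cite{Kalinin} first extracts a continuous limit of the
odometers, using potential kernel estimates and the Arzel\`a--Ascoli
theorem. It bounds this limit by harmonic barriers in sectors, and then
carries a touching quadratic back to the lattice to reach a
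contradiction. We avoid these steps by working with one fixed $n$.
For $n>3-h$ the set $S_n$ is nonempty, and we write $R_n$ for the largest
first coordinate of its sites. Theorem~\ref{thm:main} follows in a few
lines from a stronger statement about finite piles.

\begin{theorem}\label{thm:lattice}
Let $h\le2$ and $n>3-h$ be integers, and put
$\gamma=\frac14e^{-8(3-h)^2}$. Then
\[
 \Z^2\cap\bigl([-R_n,R_n]\times[-\gamma R_n,\gamma R_n]\bigr)
 \ \subset\ S_n\ \subset\ [-R_n,R_n]^2 .
\]
\end{theorem}

The constant $\gamma$ has not been optimized. To describe the proof,
put $c=3-h$ and consider the integer-valued subharmonic function
\[
 v(k,j)=\frac c2k(k+1)-u_n(R_n-k,j).
\]
Least action gives $v\le ck\min(k,j)$ for $0\le k\le R_n$ and $j\ge0$.
Let $(R_n,m)$ be the first site above the axis in the last column that
does not topple. The maxima of $v$ on the diagonals $k+j=s$ become
positive by $s=m+1$ and then grow quadratically, so that $v/(kj)$ reaches
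$1/4$ on the diagonal $s=2m$. From there on, the maximum of $v/j$ on
column $k$ has second difference at least $1/(4ck)$. This maximum never
exceeds $ck$, and the harmonic series diverges. Therefore $R_n/m$ is
bounded.

The function $v$, up to sign, and the bound \eqref{axial} on the axis are
taken from \cite{Kalinin}. So is the idea of using integrality in the
direction $(1,-1)$: our Lemma~\ref{lem:diag} plays the role of
\cite[Lemma~2]{Kalinin}. The count that ends its proof, in which the
integer increments of a convex sequence must rise every two steps, also
appears in Kaiser's work on the sandpile identity
\cite[Section~4]{Kaiser}, where it is followed by a continuum argument.
Monotonicity of the odometer under reflections is known, see
\cite[Theorem~4.6]{AS} for $h=0$ and Shmalo's argument
\cite[Lemma~2.1]{Shmalo} as reproduced in \cite{Kalinin}. The main new
step is the column inequality of Lemma~\ref{lem:col}, which makes the
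continuum analysis unnecessary. Only finite stabilization and the least
action principle are used without proof.

\section{The odometer near the last toppled column}\label{sec:odometer}
Fix $h$ and $n>3-h$, and abbreviate $c=3-h\ge1$, $u=u_n$ and $N=R_n$.
Let $\D g(z)=\sum_{z'\sim z}g(z')-4g(z)$, the sum being over the four
neighbors of $z$.

\paragraph{One use of least action.}
The odometer has finite support \cite{FLP}, and stability of the final
configuration means that $n\delta_0+\D u\le c$. The least action
principle \cite[Lemma~2.3]{FLP} states that $u\le\tilde u$ for every
$\tilde u:\Z^2\to\Z_{\ge0}$ with $n\delta_0+\D\tilde u\le c$. We need it
only in the following form.

\begin{lemma}\label{lem:path}
Let $g:\Z^2\to\Z_{\ge0}$ satisfy $\D g\le c$. Then every site of the set
$\{u>g\}$ is joined to the origin by a nearest-neighbor path contained
in this set.
\end{lemma}

\begin{proof}
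Suppose that a connected component $A$ of $\{u>g\}$ misses the origin.
Let $\tilde u=g$ on $A$ and $\tilde u=u$ elsewhere. Since
$\tilde u\le u$, we have $\D\tilde u\le\D u$ outside $A$. Since
$\tilde u\le g$ at every neighbor of a site of $A$, we have
$\D\tilde u\le\D g\le c$ on $A$. Thus $n\delta_0+\D\tilde u\le c$
everywhere. But $\tilde u<u$ on $A$, contrary to least action.
\end{proof}

\paragraph{Comparison with a reflection.}
Let $\sigma$ be the reflection in one of the lines $x=t/2$, $y=t/2$ or
$x-y=t$, where $t\in\Z$. It is a symmetry of the lattice, so
Lemma~\ref{lem:path} applies to $g=u\circ\sigma$. The set
$\{u>u\circ\sigma\}$ contains no site fixed by $\sigma$ and no pair of
sites exchanged by $\sigma$. A path in this set can therefore neither
touch nor cross the line. By the lemma, each site of the set lies
strictly on the same side of the line as the origin. In other words,
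\[
 u(z)\le u(\sigma z)\qquad\text{whenever }|z|\ge|\sigma z|.
\]
The lines with $t=0$ show that $u$ has all the symmetries of the square.
The vertical and horizontal lines with $t$ odd show that $u(x,y)$ is
nonincreasing in $|x|$ and in $|y|$. In particular $u(N,0)>0$ and
$S_n\subset[-N,N]^2$. Finally, reflection in $x-y=t$ exchanges $(t+j,0)$
and $(t,j)$, so
\begin{equation}\label{reflect}
 u(t+j,0)\le u(t,j)\qquad(t,j\ge0).
\end{equation}

\paragraph{Comparison with a parabola.}
Put $Q(k)=\frac c2k(k+1)$, which is a nonnegative integer for every
$k\in\Z$. The function $g(x,y)=Q(N-x)$ has $\D g=c$, and
$u(N,0)>0=g(N,0)$. Lemma~\ref{lem:path} gives a path from $(N,0)$ to the
origin on which $u>g$. This path visits each of the columns
$x=0,\dots,N$, and in each column $u$ is largest at $y=0$. Hence
\begin{equation}\label{axial}
 u(N-k,0)>Q(k)\qquad(0\le k\le N).
\end{equation}

Now let $v(k,j)=Q(k)-u(N-k,j)$ for $(k,j)\in\Z^2$. This function takes
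integer values, and it is subharmonic, meaning $\D v\ge0$, because
$\D u\le c$. Moreover
\begin{equation}\label{upper}
 v(k,j)\le ck\min(k,j)\qquad(0\le k\le N,\ j\ge0).
\end{equation}
Indeed, for $j\ge k$ we use $v(k,j)\le Q(k)\le ck^2$. For $j\le k$,
inequalities \eqref{reflect} and \eqref{axial} give
$u(N-k,j)\ge u(N-k+j,0)>Q(k-j)$, whence $v(k,j)<Q(k)-Q(k-j)\le ckj$.

\section{Two convex sequences}\label{sec:convex}
Let $m$ be the least positive integer with $u(N,m)=0$. Our aim is to
show that $m>\gamma N$.

\paragraph{Maxima along diagonals.}
The end of the last column creates a positive value of $v$, and
integrality makes this value grow quickly.

\begin{lemma}\label{lem:diag}
If $2m\le N$, then $v(k,j)\ge kj/4$ for some $k,j\ge1$ with $k+j=2m$.
\end{lemma}

\begin{proof}
For $s\ge0$ put
\[
 M(s)=\max\{v(k,j):k,j\ge0,\ k+j=s\},
\]
and call a site attaining one of these maxima a \emph{peak}. For $s\ge1$
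write $d_s=M(s)-M(s-1)$. We have $v(0,m)=v(-1,m)=v(0,m+1)=0$ and
$v(0,m-1)<0$, so subharmonicity at $(0,m)$ gives $v(1,m)>0$. Thus
$M(0)\le0<M(m+1)$, and we can choose $0\le r\le m$ with
$M(r)\le0<M(r+1)$.

Suppose that $s\le N$ and $M(s)>0$. By \eqref{upper}, a peak $z$ on
diagonal $s$ lies on neither axis. Its four neighbors are then in the
quadrant, two on each adjacent diagonal, and
\begin{equation}\label{peak}
 4M(s)\le\sum_{z'\sim z}v(z')\le2M(s-1)+2M(s+1).
\end{equation}
This says that $d_s\le d_{s+1}$. By induction from $s=r+1$, we have
$M(s)>0$ and $1\le d_s\le d_{s+1}$ for all $r<s\le N$.

If $d_s=d_{s+1}$ for such an $s$, then \eqref{peak} is an equality, so
all neighbors of every peak on diagonal $s$ are peaks. Suppose that
$d_s=d_{s+1}=d_{s+2}$ with $r<s<N$. Starting from a peak $(k,j)$ on
diagonal $s$, we find successively that all sites of the staircase
\[
 (k,j),\ (k+1,j),\ (k+1,j-1),\ (k+2,j-1),\ \dots,\ (s,0)
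\]
are peaks (Figure~\ref{fig:stairs}). This is impossible, since
$v(s,0)\le0<M(s)$. The integers $d_{r+1},d_{r+2},\dots,d_N$ are
therefore at least $1,1,2,2,3,3,\dots$ respectively. As $r+m\le2m\le N$,
\[
 M(2m)\ge M(r+m)=M(r+1)+\sum_{i=2}^md_{r+i}
 \ge1+\sum_{i=2}^m\frac i2>\frac{m^2}4 .
\]
A peak $(k,j)$ on diagonal $2m$ has $k,j\ge1$ and $kj\le m^2$, so it is
the required site.
\end{proof}

\begin{figure}[htbp]
 \centering
 \begin{tikzpicture}[x=.62cm,y=.62cm,>=stealth,font=\small]
  \draw[->] (0,0) -- (7,0) node[right] {$k$};
  \draw[->] (0,0) -- (0,6.7) node[above] {$j$};
  \draw[gray,dashed] (0,5) -- (5,0) (0,6) -- (6,0);
  \node[left] at (0,5) {$s$};
  \node[left] at (0,6) {$s+1$};
  \draw[very thick] (2,3) -- (3,3) -- (3,2) -- (4,2) -- (4,1) -- (5,1) -- (5,0);
  \foreach \x/\y in {2/3,3/3,3/2,4/2,4/1,5/1}
    \fill (\x,\y) circle (2.2pt);
  \draw[fill=white] (5,0) circle (2.4pt);
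  \node[below left] at (2,3) {$(k,j)$};
  \node[below] at (5,-.1) {$(s,0)$};
 \end{tikzpicture}
 \caption{Three equal increments of $M$ would carry a peak down to the
 axis, where $v\le0$.}
 \label{fig:stairs}
\end{figure}

\paragraph{Maxima along columns.}
For $0\le k\le N$ define
\[
 a(k)=\max_{j\ge1}\frac{v(k,j)}j .
\]
We have $v(k,j)\le Q(k)$, with equality for all large $j$. Hence
$a(0)=0$, while for $k\ge1$ the maximum exists, is positive, and is
attained at only finitely many $j$. By \eqref{upper}, $a(k)\le ck$.

\begin{lemma}\label{lem:col}
For $1\le k<N$,
\[
 a(k+1)-2a(k)+a(k-1)\ge\frac{a(k)}{ck^2}.
\]
\end{lemma}

\begin{proof}
Let $j\ge1$ be the largest integer with $v(k,j)=ja(k)$. Then
\[
 v(k,j+1)<(j+1)a(k),\qquad v(k,j-1)\le(j-1)a(k),
\]
where for $j=1$ the second inequality comes from \eqref{upper}. So the
vertical second difference of $v$ at $(k,j)$ is negative. By
subharmonicity the horizontal one is positive, and it is an integer:
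\[
 v(k+1,j)-2v(k,j)+v(k-1,j)\ge1 .
\]
Dividing by $j$ and using $v(k\pm1,j)\le ja(k\pm1)$ gives
$a(k+1)-2a(k)+a(k-1)\ge1/j$. Finally $ja(k)=v(k,j)\le ck^2$ by
\eqref{upper}, so $1/j\ge a(k)/(ck^2)$.
\end{proof}

\paragraph{The length of the last column, proof of Theorem~\ref{thm:lattice}.}
If $N<4m$, the inequality $m>\gamma N$ is clear. Otherwise put
$L=\lfloor N/2\rfloor$, so that $2m\le L<N$. By Lemma~\ref{lem:col} the
sequence $a$ is convex. Since $a(0)=0$ and $a\ge0$, both $a(k)$ and
$a(k)/k$ are nondecreasing. Lemma~\ref{lem:diag} gives $a(k)/k\ge1/4$
for some $k<2m$, and hence for all $2m\le k\le N$. Summing
Lemma~\ref{lem:col} over $2m\le k\le L$ and then using convexity, we
obtain
\[
 \frac1{4c}\log\frac N{4m}
 <\sum_{k=2m}^{L}\frac1{4ck}
 \le a(L+1)-a(L)
 \le\frac{a(N)-a(L)}{N-L}
 \le\frac{cN}{N/2}=2c .
\]
Thus $m>\frac14e^{-8c^2}N=\gamma N$ in this case too.

By the definition of $m$, we have $u(N,j)>0$ for all integers
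$0\le j\le\gamma N$. Since $u(x,y)$ is nonincreasing in $|x|$ and $|y|$,
this gives the first inclusion of the theorem. The second was proved in
Section~\ref{sec:odometer}. \hfill$\square$

\paragraph{Passing to the limit, proof of Theorem~\ref{thm:main}.}
Along the given subsequence $R_n/\sqrt n\to R$. The function $\D u_n$
has total sum zero and vanishes outside $[-R_n-1,R_n+1]^2$. Summing
$n\delta_0+\D u_n\le c$ over this square gives $n\le c(2R_n+3)^2$, so
$R>0$. Hausdorff limits preserve inclusions, and
Theorem~\ref{thm:lattice} yields
\[
 [-R,R]\times[-\gamma R,\gamma R]\ \subset\ K\ \subset\ [-R,R]^2 .
\]
Take $\rho=\gamma R$. Both the rectangle and the square meet
$B_\rho((R,0))$ exactly in its half $x_1\le R$, and hence so does $K$.
Each $S_n$, and therefore $K$, is invariant under a quarter turn, which
gives the assertion at the other three points. A circle contains no
segment, so $K$ is not a disk. \hfill$\square$

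\begin{thebibliography}{99}
\small
\setlength{\parsep}{0pt}
\setlength{\itemsep}{3pt}
\bibitem{AS} H. Aleksanyan, H. Shahgholian,
\emph{Discrete balayage and boundary sandpile},
J. Anal. Math. \textbf{138} (2019), 361--403.
\url{https://arxiv.org/abs/1607.01525}.

\bibitem{Dhar} D. Dhar,
\emph{Self-organized critical state of sandpile automaton models},
Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{FLP} A. Fey, L. Levine, Y. Peres,
\emph{Growth rates and explosions in sandpiles},
J. Stat. Phys. \textbf{138} (2010), 143--159.
\url{https://arxiv.org/abs/0901.3805}.

\bibitem{FeyRedig} A. Fey-den Boer, F. Redig,
\emph{Limiting shapes for deterministic centrally seeded growth models},
J. Stat. Phys. \textbf{130} (2008), 579--597.
\url{https://arxiv.org/abs/math/0702450}.

\bibitem{Kaiser} R. Kaiser,
\emph{On the central square of constant height of the identity sandpile
in square boxes with wired boundary conditions},
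preprint, December 2026.
\url{https://arxiv.org/abs/2612.11003}.

\bibitem{Kalinin} N. Kalinin,
\emph{Straight boundary segments in the limiting shapes of Abelian sandpiles},
preprint, November 2026.
\url{https://arxiv.org/abs/2611.38060}.

\bibitem{LP} L. Levine, Y. Peres,
\emph{Strong spherical asymptotics for rotor-router aggregation and
the divisible sandpile},
Potential Anal. \textbf{30} (2009), 1--27.
\url{https://arxiv.org/abs/0704.0688}.

\bibitem{PS} W. Pegden, C. K. Smart,
\emph{Convergence of the Abelian sandpile},
Duke Math. J. \textbf{162} (2013), 627--642.
\url{https://arxiv.org/abs/1105.0111}.

\bibitem{Shmalo} Y. Shmalo,
\emph{Corner angles of sandpile aggregates on a background of holes},
preprint, October 2026, as cited in \cite{Kalinin}.

\end{thebibliography}
\end{document}
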